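\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Fq}{\mathbb{F}_q}

\title[Linear groups with solvable stabilisers]{A short proof of the base size bound for linear groups with solvable stabilisers}
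\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vdovin conjectured that a finite transitive group with solvable point stabiliser and trivial solvable radical has a base of size at most $5$. Baykalov proved the strong form of this conjecture, which asks for five regular orbits on $5$-tuples, for almost simple groups with socle $\PSL_n(q)$. We give a short proof of his theorem that involves no machine calculation. The main idea is to look for a base along an orbit of a unipotent subgroup, where Seress's theorem on solvable linear groups can be applied.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main problem and results}

Let $G$ be a transitive permutation group on a finite set $\Omega$, with point stabiliser $S$. A \emph{base} is a set of points that is fixed pointwise only by the identity, and $b_S(G)$ denotes the least size of a base. We write $\Reg_S(G,k)$ for the number of regular orbits of $G$ on $\Omega^k$.

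Vdovin's conjecture \cite[Problem 17.41(b)]{kt} states that $b_S(G)\le 5$ whenever $S$ is solvable and $G$ has no nontrivial solvable normal subgroup. For primitive groups it is a theorem of Burness \cite{burPS}. Vdovin \cite{vd} showed that the general case would follow from the inequality $\Reg_S(G,5)\ge5$ for almost simple groups. This inequality is known for alternating socles \cite{baysym} and sporadic socles \cite{burspor}. For linear groups it is the main theorem of Baykalov's paper \cite{bay}, and our aim is to give a new proof of that theorem.

\begin{Th}[Baykalov]\label{main}
Suppose that $G\le\Sym(\Omega)$ is transitive and almost simple with socle $\PSL_n(q)$, and that its point stabiliser $S$ is solvable. Then $\Reg_S(G,5)\ge5$. In particular, $b_S(G)\le5$.
\end{Th}

The bound on $b_S(G)$ is attained by $G=\Sym(8)\cong\Aut(\PSL_4(2))$ with $S=\Sym(4)\wr\Sym(2)$.

Let $V=\Fq^n$, where $q$ is a power of the prime $p$. Throughout the paper,
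\[
S^+=S\cap\PGaL(V),\qquad \Gamma=\text{the preimage of $S^+$ in $\GaL(V)$},\qquad H=\Gamma\cap\GL(V).
\]
The proof is divided according to the largest normal $p$-subgroup $O_p(H)$ of $H$.

\begin{mainth}\label{thA}
Theorem \ref{main} holds if $O_p(H)=1$.
\end{mainth}

\begin{mainth}\label{thB}
Theorem \ref{main} holds if $O_p(H)\neq1$.
\end{mainth}

\subsection{Methods and ideas}

The proof in \cite{bay} first shows that two conjugates of an irreducible maximal solvable subgroup of $\GL_n(q)$ usually meet in the scalars. This uses Suprunenko's structure theory, fixed point ratios and computer calculations. The general case is then assembled from the diagonal blocks, with separate analyses for blocks of size $2$, for small fields and for graph automorphisms.

We do not study the diagonal blocks one at a time. Our starting point is the following observation. Suppose that $R\le G$ acts regularly on the orbit $\beta^R$, and that $x\in G$ fixes $\beta$ and normalises $R$. Then, for $u\in R$,
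\begin{equation}\label{basic}
x\text{ fixes }\beta^u\quad\Longleftrightarrow\quad x\text{ centralises }u .
\end{equation}
If $R$ is a vector space, this turns the problem into one about bases of linear groups. Seress \cite{seress} proved that three vectors suffice for an irreducible solvable linear group.

When $O_p(H)\ne1$, we take the point $\alpha$ fixed by $S$, a point $\beta$ in general position, and three translates $\beta^{u}$ by elements of a unipotent radical. When $O_p(H)=1$, we translate $\alpha$ itself, and the work lies in showing that an element fixing the translates normalises $R$. A boundary case of Theorem \ref{thB} is settled by writing down five subspaces, and the case $n=2$ of Theorem \ref{thA} follows from a theorem of Zenkov. The five regular orbits all come from one remark: if there were fewer, every base of size $5$ would be symmetric under $\Alt(5)$.

\subsection{Further comments}

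Several ingredients have earlier sources. Observation \eqref{basic} is the familiar one behind affine permutation groups. Opposite flags, the replacement of an invariant subspace by a graph, unipotent conjugates of imprimitive groups and the use of Zenkov's theorem all occur in \cite{bay}. The commutator argument in Lemma \ref{notrans} is of the kind used in \cite[\S3.1]{bay}. The last assertion of Lemma \ref{alt} is \cite[Lemma 3]{baysym}, and the passage to direct sums in Lemma \ref{three} is as in \cite[\S4]{HM}. Encoding matrices by configurations of subspaces is classical \cite{GP}. The division according to $O_p$ is the usual Borel--Tits dichotomy, which Zheng \cite{zheng} has recently used to bound the orders of solvable subgroups.

We prove Theorem \ref{main} in full. We do not recover the additional results of \cite{bay}, namely the exact base sizes for irreducible groups and the sharper bound $4$ (with two exceptions) for $S\not\le\PGaL(V)$. No result of \cite{bay}, and no base size bound for almost simple groups, is used.

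Section \ref{prel} contains the preliminaries. Theorems \ref{thA} and \ref{thB} are proved in Sections \ref{secA} and \ref{secB}.

\section{Definitions and preliminaries}\label{prel}

Groups act on the right. Let $T=\PSL(V)$ be the socle of $G$ and let $S=G_\alpha$. Let $Z$ be the group of scalar maps and let $\theta$ generate $\Fq^*$, so that no nontrivial field automorphism fixes $\theta$. Since $\PSL_2(5)\cong\PSL_2(4)$, we assume that $(n,q)\ne(2,5)$.

We have $\Aut(T)=\PGaL(V)$ if $n=2$, and $\Aut(T)=\PGaL(V)\rtimes\langle\iota\rangle$ if $n\ge3$, where $\iota$ is the inverse-transpose map. An element $x\in\Aut(T)\setminus\PGaL(V)$ is called a \emph{duality}. It permutes the subspaces of $V$, reversing inclusion. We lift it to $\GaL(V)\rtimes\langle\iota\rangle$ when it has to act on $\GL(V)$. If $g\in\GL(V)$ acts trivially on a section $U'/U$ of $V$, then $g^x$ acts trivially on $Ux/U'x$.

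For a subspace $0<W<V$, put
\[
Q(W)=\{1+\varphi\mid \varphi\in\End(V),\ V\varphi\le W,\ W\varphi=0\}\cong\Hom(V/W,W).
\]
If $W$ is a hyperplane, the nontrivial elements $1+\varphi$ of $Q(W)$ are the \emph{transvections} with \emph{axis} $W$, and $V\varphi$ is the \emph{centre} of $1+\varphi$. We identify $p$-subgroups of $\SL(V)$ with their images in $T$. A unipotent element $u$ is the only unipotent element of $uZ$, so centralising $u$ modulo $Z$ is the same as centralising $u$. Finally, $[V,Y]$ is the span of the vectors $vy-v$ with $v\in V$ and $y\in Y$.

\subsection{General results and solvable linear groups}

We quote three theorems.

\begin{Th}[Seress \cite{seress}]\label{ser}
A finite solvable primitive permutation group has a base of size at most $4$.
\end{Th}

\begin{Th}[Hall and Higman {\cite[Theorem B]{HH}}]\label{hh}
Let $Y\le\GL(V)$ be solvable with $O_p(Y)=1$. The minimal polynomial of an element of $Y$ of order $p$ has degree at least $p-1$.
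\end{Th}

\begin{Th}[Zenkov \cite{zen}]\label{zen}
If $D$ is an abelian subgroup of a finite group $Y$, then $D\cap D^y$ lies in the Fitting subgroup of $Y$ for some $y\in Y$.
\end{Th}

We also use the basic subgroup structure of $\PSL_2(q)$ \cite[II.8]{hupp} and the following textbook facts \cite[Theorems 6.1.3, 6.2.4 and 5.3.11]{gor}.
\begin{itemize}
\item The Fitting subgroup of a finite solvable group contains its centraliser.
\item If a noncyclic abelian $p$-group $E$ acts on a $p'$-group $F$, then $F$ is generated by the subgroups $C_F(e)$ with $1\ne e\in E$.
\item For a prime $r$, a finite $r$-group has a characteristic subgroup of class at most $2$ on which every nontrivial $r'$-automorphism acts nontrivially. This is called a \emph{critical} subgroup.
\end{itemize}

\begin{Lem}\label{three}
Let $M\neq0$ be a finite $\Fq$-space and let $Y\le\GaL(M)$ be solvable with $O_p(Y\cap\GL(M))=1$. Then $Y$ has a base on $M$ consisting of at most three vectors.
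\end{Lem}

\begin{proof}
We may adjoin the scalars to $Y$. Then $O_p(Y)$ centralises them, so it is linear, and hence trivial. Let $M_1\oplus\dots\oplus M_k$ be the socle of the $\mathbb F_pY$-module $M$, with each $M_j$ irreducible. A minimal normal subgroup $N$ of $Y$ is a $p'$-group, so $[M,N]$ is a nonzero submodule in which $N$ fixes no nonzero vector. Hence $N$ acts nontrivially on the socle, and so $Y$ is faithful on the socle.

Apply Theorem \ref{ser} to the affine group on $M_j$ generated by $Y$ and the translations, and translate one base point to $0$. This gives $m_{j1},m_{j2},m_{j3}\in M_j$ whose joint stabiliser in $Y$ is trivial on $M_j$. The three vectors $\sum_j m_{ji}$ form a base.
\end{proof}

\begin{Lem}\label{alt}
Let $(\alpha_1,\dots,\alpha_5)\in\Omega^5$ have trivial stabiliser, with the $\alpha_i$ not all equal. If $\Reg_S(G,5)\le4$, then some subgroup of $T$ isomorphic to $\Alt(5)$ induces all even permutations of the five entries. In particular, $b_S(G)\le4$ implies $\Reg_S(G,5)\ge5$.
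\end{Lem}

\begin{proof}
By permuting coordinates, $\Alt(5)$ acts on the set of regular orbits. If this set has size at most $4$, the action is trivial. Each even permutation of the entries is then induced by a unique element of $G$. These elements form a nontrivial quotient of $\Alt(5)$, which lies in $T$ because $G/T$ is solvable. If $b_S(G)\le4$, we can choose the tuple with $\alpha_1=\alpha_2\ne\alpha_3$, and then no such subgroup exists.
\end{proof}

\subsection{Transvections}

\begin{Lem}\label{trans}
Let $Y\le\GL(V)$ be solvable with $O_p(Y)=1$, and let $F$ be its Fitting subgroup.
\begin{enumerate}
\item If an element of $Y$ of order $p$ has fixed space of codimension at most $2$, then $p\le3$.
\item If $E\le Y$ is elementary abelian of order $p^2$ and all its nontrivial elements have the same fixed space $C$, then $F$ stabilises $C$.
\item The transvections in $Y$ with a given axis, or with a given centre, generate a group of order at most $p$.
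\item Let $\dim V=3$. Then some $1$-space is not the centre, and some $2$-space is not the axis, of any transvection in $Y$. The transvections in a $p$-subgroup of $Y$ generate a group of order at most $p$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The minimal polynomial has degree at most $3$, so Theorem \ref{hh} applies.

(2) The $p'$-group $F$ is generated by the subgroups $C_F(e)$, and each of them stabilises $C$.

(3) Suppose that $Y\cap Q(L)$ has a subgroup $E$ of order $p^2$, where $L$ is a hyperplane. By (2), $F$ normalises $Q(L)$. So $[F,E]\le F\cap Q(L)=1$, contrary to $C_Y(F)\le F$. For centres, apply this to $Y^\iota$.

(4) Let $t,t'\in Y$ be transvections such that the centre of $t'$ lies in the axis of $t$. We claim that $\langle t\rangle=\langle t'\rangle$. By (3), $t$ normalises $\langle t'\rangle$, so it centralises $t'$. Hence $t'$ stabilises the centre of $t$, and therefore fixes it pointwise. Both centres now lie in both axes, so either the centres or the axes coincide. The claim follows from (3).

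Thus the axis of a transvection in $Y$ contains only one centre. This gives the assertion about $1$-spaces, and the one about $2$-spaces is dual to it. A $p$-subgroup stabilises a complete flag $V_1<V_2$, and each of its transvections has centre $V_1$ or axis $V_2$. So the claim applies to any two of them, in a suitable order.
\end{proof}

We shall twice use the following remark.
\begin{equation}\label{minus}
\text{In odd characteristic, $-1$ is not a product of two unipotent maps.}
\end{equation}
Indeed, the negative of a unipotent map of a nonzero space is not unipotent.

\section{Solvable subgroups with $O_p(H)=1$}\label{secA}

In this section we prove Theorem \ref{thA}. We assume that $O_p(H)=1$ and write $F$ for the Fitting subgroup of $H$. For $n\ge3$ we use the following criterion.

\begin{Lem}\label{crit}
Let $n\ge3$ and let $Q=Q(W)$ satisfy $Q\cap S=1$. Suppose that $u_1,u_2,u_3\in Q$ are not all trivial and satisfy the following conditions.
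\begin{enumerate}
\item Every $x\in S^+$ that maps $\alpha^{u_1},\alpha^{u_2},\alpha^{u_3}$ into $\alpha^Q$ stabilises $W$.
\item No nontrivial element of $S^+$ stabilises $W$ and centralises $u_1,u_2,u_3$.
\end{enumerate}
Then $\Reg_S(G,5)\ge5$.
\end{Lem}

\begin{proof}
Let $K$ be the pointwise stabiliser of $\alpha,\alpha^{u_1},\alpha^{u_2},\alpha^{u_3}$. By (1), (2) and \eqref{basic}, $K\cap S^+=1$. So $K$ is trivial or is generated by a duality of order $2$.

In the latter case $K$ moves a point of $\alpha^Q$. Otherwise $K$ would be the pointwise stabiliser of $\alpha^Q$, so $Q$ would normalise, and hence centralise, $K$. But $Q$ contains two transvections that share exactly one of their axis and their centre, and a duality cannot centralise both.

So in either case a fifth point of $\alpha^Q$ completes the four points to a tuple with trivial stabiliser. Suppose that $\Reg_S(G,5)\le4$, and let $A\cong\Alt(5)$ be given by Lemma \ref{alt}. For $g\in A$, choose $u\in Q$ with $\alpha^g=\alpha^u$. Then $gu^{-1}\in S^+$ maps all five points into $\alpha^Q$, so by (1) it lies in the stabiliser $S^+_W$ of $W$. Hence $A$ lies in the solvable group $S^+_WQ$, a contradiction.
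\end{proof}

An abelian normal subgroup of $\Gamma$ contained in $H$ is a $p'$-group, so it spans a commutative semisimple subalgebra of $\End(V)$. We call $\Gamma$ \emph{homogeneous} if every such subalgebra is a field.

\subsection{Homogeneous subgroups}

\begin{Lem}\label{notrans}
If $n\ge3$, $\Gamma$ is homogeneous and $H$ contains a transvection $t$, then $n=3$ and $p=2$.
\end{Lem}

\begin{proof}
Since $t$ does not centralise $F$, it acts nontrivially on a critical subgroup $R$ of $O_r(H)$ for some prime $r\ne p$. Choose $g\in R$ with $y=[t,g]\ne1$. Then $y\in R$ is a product of two transvections, so $\dim C_V(y)\ge n-2>0$.

The group $Z(R)$ spans a field $K$, so its nontrivial elements fix no nonzero vector. Hence $y\notin Z(R)$. As $R$ has class at most $2$, there is $1\ne z\in Z(R)$ such that all the elements $yz^j$ are conjugate to $y$. So each power of $z$ is an eigenvalue of the $K$-linear map $y$, with an eigenspace of $\Fq$-dimension at least $n-2$. Therefore $|z|(n-2)\le n$.

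Suppose that $|z|=2$. Then $p$ is odd, and $y$ is semisimple with determinant $1$ and an eigenvalue $-1$. So the two transvections have distinct axes, and $y$ induces $-1$ on the quotient of $V$ by their intersection. This contradicts \eqref{minus}. Hence $n=|z|=r=3$, and $p=2$ by Lemma \ref{trans}(1).
\end{proof}

\begin{Prop}\label{hom}
Theorem \ref{thA} holds if $n\ge3$ and $\Gamma$ is homogeneous.
\end{Prop}

\begin{proof}
We choose a hyperplane $L$ and distinct nonzero vectors $v_1,v_2,v_3\in L$ that span a space of dimension at least $2$.
\begin{itemize}
\item If $n\ge4$, take the $v_i$ to be a base for $\Gamma$ on $V$, by Lemma \ref{three}, and let $L$ be any hyperplane containing them. The extra conditions can be arranged, since a base contained in $\langle v\rangle$ can be replaced by $\{v,\theta v\}$, and a smaller base can be enlarged.
\item If $n=3$, choose $L$ so that it is not the axis of a transvection in $H$, by Lemma \ref{trans}(4). Take a basis $v_1,v_2$ of $L$ and put $v_3=v_1+\theta v_2$.
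\end{itemize}
Let $Q=Q(L)$. In both cases $Q\cap H=1$, and only the identity of $\Gamma$ fixes the $v_i$ and a nonzero vector of $V/L$. Fix $w\notin L$ and define $u_i\in Q$ by $wu_i=w+v_i$.

If $x\in\Gamma$ stabilises $L$ and centralises the $u_i$, multiply it by a scalar so that it fixes $w+L$. It then fixes the $v_i$, so it is trivial. This is condition (2) of Lemma \ref{crit}.

To verify condition (1), suppose that $x\in\Gamma$ maps $\alpha^{u_i}$ to $\alpha^{u_i'}$, with $u_i'\in Q$ for $i=1,2,3$, and that $L'=Lx\ne L$. Put
\[
y_i=u_i'\,(u_i^x)^{-1},\qquad Y=\langle y_1,y_2,y_3\rangle,\qquad C=L\cap L'.
\]
Then $Y\le H\cap\SL(V)$, and $Y$ fixes pointwise the subspace $C$ of codimension $2$. The $y_i$ are distinct and nontrivial, because $Q\cap Q^x=1$. Applying $y_i$ to a vector of $L\setminus L'$ shows that $v_ix\in[V,Y]$. Thus
\begin{equation}\label{big}
|Y|\ge4\qquad\text{and}\qquad\dim\bigl([V,Y]\cap L'\bigr)\ge2 .
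\end{equation}
We obtain a contradiction in four steps.

\smallskip
\textbf{Step 1.} \emph{$Y$ normalises no nontrivial $p'$-subgroup $N$ of $\SL(V)$ that fixes $C$ pointwise.}

A nontrivial semisimple element of $\SL(V)$ cannot fix a hyperplane pointwise. So for such an $N$ we would have $V=C\oplus[V,N]$, and $[V,Y]$ would lie in the $Y$-invariant $2$-space $[V,N]$. By \eqref{big}, $[V,N]\le L'$, and so $V\le L'$, which is absurd.

It follows that $O_{p'}(Y)=1$. Hence $P=O_p(Y)\ne1$, and $p\le3$ by Lemma \ref{trans}(1).

\smallskip
\textbf{Step 2.} \emph{$P$ contains no transvection.}

Otherwise $n=3$ and $p=2$ by Lemma \ref{notrans}. By Lemma \ref{trans}(4), $P$ contains a unique transvection $t$, which is therefore central in $Y$. Let $t$ have centre $C_0$ and axis $L_0$, so that $C\le L_0$. An element $y\in Y$ acts on $V/L_0$ and on $C_0$ by the same scalar $\lambda$. If $C_0=C$, then $\lambda=1$. If not, then $L_0=C_0\oplus C$ and $\lambda^2=\det y=1$, so again $\lambda=1$. Thus $[V,Y]\le L_0$, and \eqref{big} gives $L_0=L'$. This is impossible, since $H\cap Q(L')=(H\cap Q)^x=1$.

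\smallskip
\textbf{Step 3.} \emph{$P$ has a unique subgroup $\langle z\rangle$ of order $p$.}

By Step 2, every nontrivial element of $P$ has fixed space exactly $C$. If $P$ had two subgroups of order $p$, it would contain an elementary abelian group of order $p^2$. Then $F$ would stabilise $C$, by Lemma \ref{trans}(2). Step 1, applied to $N=[F,Y]$, would give $[F,Y]=1$, contrary to $C_H(F)\le F$.

\smallskip
\textbf{Step 4.} \emph{$Y=\langle z\rangle$.}

Put $C_j=\ker(z-1)^j$, so that $C_1=C$. For $j\geq1$, the map $z-1$ embeds $C_{j+1}/C_j$ in $C_j/C_{j-1}$. As $p\le3$, each $y\in Y$ satisfies $z^y=z^\varepsilon$ with $\varepsilon=\pm1$. By induction on $j$, such a $y$ acts on $C_{j+1}/C_j$ as the scalar $\varepsilon^j$.

Suppose that $p=3$ and $y$ inverts $z$. Then either $C_2=V$ and $y$ induces $-1$ on $V/C$, or $C_2$ is a hyperplane and $\det y=-1$. Neither is possible for $y=y_i$, the first because of \eqref{minus}. So $Y$ centralises $z$ and acts trivially on each $C_{j+1}/C_j$. In particular, $Y=P$.

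If $C_2=V$, then $Y\le Q(C)$. Otherwise $p=3$, and $(y-1)^3=0$ for all $y\in Y$. In both cases $Y$ has exponent $p$, so $Y=\langle z\rangle$.

\smallskip
Now $|Y|\le3$, which contradicts \eqref{big}. So condition (1) holds, and Lemma \ref{crit} applies.
\end{proof}

\subsection{Inhomogeneous subgroups}

\begin{Prop}\label{inhom}
Theorem \ref{thA} holds if $n\ge3$ and $\Gamma$ is not homogeneous.
\end{Prop}

\begin{proof}
Let $A\le H$ be an abelian normal subgroup of $\Gamma$ whose span is not a field. The primitive idempotents of the span give a decomposition $V=V_1\oplus\dots\oplus V_k$ with $k\ge2$, and $\Gamma$ permutes $\mathcal D=\{V_1,\dots,V_k\}$. Put $W=V_2\oplus\dots\oplus V_k$ and $Q=Q(W)$.

If $1\ne u\in Q$, then $V_1$ is the only member of $\mathcal D$ that is not in $\mathcal Du$. In particular, $Q\cap S=1$. If moreover $x\in\Gamma$ maps $\alpha^u$ to $\alpha^{u'}$ with $u'\in Q$, then $\mathcal Dux=\mathcal Du'$. So $V_1x\in\mathcal D\setminus\mathcal Du'$, and $x$ stabilises $V_1$ and $W$. Hence condition (1) of Lemma \ref{crit} holds for every triple other than $(1,1,1)$.

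Let $\Gamma_1$ and $H_1$ be the stabilisers of $W$ in $\Gamma$ and $H$. They also stabilise $V_1$. The group $\Gamma_1/Z$ acts faithfully and semilinearly on $Q\cong\Hom(V_1,W)$, with linear part $H_1/Z$. We have $A\le C_H(A)\le H_1$. Since $O_p(H_1)$ centralises the normal $p'$-subgroup $A$, it follows that
\[
O_p(H_1)\le O_p(C_H(A))\le O_p(H)=1 .
\]
As $Z$ is a central $p'$-subgroup of $H_1$, also $O_p(H_1/Z)=1$. Lemma \ref{three} now gives $u_1,u_2,u_3\in Q$ satisfying condition (2), and we may take them to be nontrivial.
\end{proof}

\subsection{Dimension two}

\begin{Prop}\label{two}
Theorem \ref{thA} holds if $n=2$.
\end{Prop}

\begin{proof}
It suffices to find $g\in T$ such that $S\cap S^g$ is abelian. Indeed, Theorem \ref{zen} then gives $b_S(G)\le4$, and Lemma \ref{alt} applies. Since $\Out(T)$ is abelian, the derived subgroup $S'$ lies in $T$, and we may assume that $S\cap T\ne1$. Let $N\le T$ be a minimal normal subgroup of $S$. It is a $p'$-group, so it is cyclic or a Klein four-group. In each case we find a group $A\ge S'$ and $g\in T$ with $A\cap A^g=1$, which gives $(S\cap S^g)'=1$.

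Suppose that $N$ is cyclic. Its preimage spans an algebra $K$ isomorphic to $\Fq\times\Fq$ or $\mathbb F_{q^2}$, and $\Gamma$ normalises $K$. The ring automorphisms of $K$ preserving $\Fq$ form an abelian group, and the centraliser of $K$ in $\GaL(V)$ is the unit group $K^*$. So $S'\le A=K^*/Z$. If $g\in T$ does not normalise $K$, then $K\cap K^g=\Fq$, and so $A\cap A^g=1$.

Suppose that $N$ is a four-group, so that $q\geq7$ is odd. Then $N_T(N)$ is $\Alt(4)$ or $\Sym(4)$. The group $S'$ permutes the involutions of $N$ evenly, so it lies in the subgroup $A\cong\Alt(4)$ of $N_T(N)$. Now $A$ has three subgroups of order $2$ and four of order $3$. Let $i$ and $s$ be the numbers of $T$-conjugates of one subgroup of each kind. The proportion of $g\in T$ with $A\cap A^g\neq1$ is less than
\[
\frac{3^2}{i}+\frac{4^2}{s},
\]
where the inequality is strict because $g=1$ is counted more than once. We have $(i,s)=(21,28)$ for $q=7$ and $(i,s)=(45,20)$ for $q=9$, and in both cases the sum equals $1$. For $q\ge11$ we have $i,s\ge55$. Indeed, both are at least $q(q-1)/2$, except that for $p=3$ we use $s\ge(q^2-1)/4$. So the required $g$ exists.
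\end{proof}

Theorem \ref{thA} follows from Propositions \ref{hom}, \ref{inhom} and \ref{two}.

\section{Solvable subgroups with $O_p(H)\ne1$}\label{secB}

In this section we prove Theorem \ref{thB}, so we assume that $O_p(H)\ne1$. We use only the section of $V$ that lies in the middle of an invariant flag.

\begin{Lem}\label{flag}
After conjugating $G$ by $\iota$ if necessary, there are $\Gamma$-invariant subspaces $0<W\le W'$ with the following properties, where $a=\dim W$, $b=\dim V/W'$ and $c=n-2a$.
\begin{enumerate}
\item $a\ge b$ and $c\ge0$. If $c=0$, then $W=W'$.
\item The group $H^X$ induced by $H$ on $X=W'/W$ has $O_p(H^X)=1$.
\item Every duality in $S$ interchanges $W$ and $W'$. In particular, $S=S^+$ if $a>b$.
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose first that $S=S^+$. The fixed space of $O_p(H)$ is a nonzero proper $\Gamma$-invariant subspace. Take a maximal chain of $\Gamma$-invariant subspaces. Let $W$ be its largest member of dimension at most $n/2$, and $W'$ its smallest member of dimension at least $n/2$. Then $X$ is zero or irreducible under $\Gamma$, which gives (2). Conjugation by $\iota$ interchanges $a$ and $b$, so we may assume that $a\ge b$. As $a$ and $b$ are not both zero, $W\ne0$.

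Now suppose that $S\ne S^+$. All dualities in $S$ induce the same inclusion-reversing involution $U\mapsto U^*$ on the $\Gamma$-invariant subspaces. Choose such a subspace $W$ maximal subject to $W\le W^*$, and put $W'=W^*$. Let $N$ be the preimage of $O_p(H^X)$ in $H$. The dualities in $S$ normalise $N$, so they interchange the subspaces $U_1$ and $U_2$ defined by $U_1/W=C_X(N)$ and $U_2/W=[X,N]$. If $N$ acted nontrivially on $X$, then
\[
W<U_1\cap U_2\le U_1+U_2=(U_1\cap U_2)^*,
\]
contrary to the choice of $W$. This proves (2), which in turn shows that $W\ne0$. Finally, $a=b$, so (1) holds.
\end{proof}

We keep this notation, and note that $\dim X=c+a-b$.

\begin{Prop}\label{generic}
Theorem \ref{thB} holds if $a=b$, or $c\ge3$, or $(n,a)=(4,1)$.
\end{Prop}

\begin{proof}
Let $Q=Q(W)$. By Lemma \ref{three}, there are $\xi_1,\xi_2,\xi_3$ in the dual space of $X$ that are all fixed only by the identity of $H^X$. Only their span matters, so if $X\neq0$ we may assume that $\xi_1\notin\langle\xi_2,\xi_3\rangle$. Fix a complement $B$ to $X$ in $V/W$. For a subspace $X_0\le X$ of dimension $a-b$, a \emph{lift} of $X_0$ is an $a$-space of $V$ whose image in $V/W$ is $X_0\oplus B$. A lift $W_0$ satisfies $W\cap W_0=0$ and $W'+W_0=V$.

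\smallskip
\textbf{Step 1.} \emph{Three elements of $Q$.}

If $a>b$, then $c\ge2$. So there is $X_1\le\ker\xi_2\cap\ker\xi_3$ of dimension $a-b$, with $X_1\not\le\ker\xi_1$ if $a>b$. Let $W_1$ be a lift of $X_1$. Extend the $\xi_i$ to $V/W$, taking $\xi_2$ and $\xi_3$ to be zero on $B$, and $\xi_1$ to be nonzero on $B$ if $b>0$. Regard them as functionals on $V$. Then $\xi_2$ and $\xi_3$ vanish on $W_1$, while $\xi_1$ does not.

Choose a basis $e_1,\dots,e_a$ of $W$, and a basis $f_1,\dots,f_a$ of $W_1$ with $\xi_1(f_1)=1$ and $\xi_1(f_j)=0$ for $j>1$. Put
\[
(\eta_1,\eta_2,\eta_3)=(\xi_1,\ \xi_2,\ \xi_3+\theta\xi_1).
\]
Define $u_i=1+\varphi_i\in Q$ as follows. On $W_1$, with $e_{a+1}=0$, set
\[
f_j\varphi_1=e_j,\qquad f_j\varphi_2=e_{j+1},\qquad f_1\varphi_3=\theta e_1,\qquad f_j\varphi_3=0\quad(j>1).
\]
For $v$ in a fixed complement to $W\oplus W_1$, set $v\varphi_i=\eta_i(v)e_1$. Then
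\begin{equation}\label{coef}
\text{the coefficient of $e_1$ in $v\varphi_i$ is $\eta_i(v)$, for all $v\in V$.}
\end{equation}

\smallskip
\textbf{Step 2.} \emph{There is $g\in\SL(V)$ with $Wg=W_1$ and $W+W'g=V$ such that $Q\cap S^g=1$.}

Choose $X_2\le X$ of dimension $a-b$ such that no nontrivial element of $H^X$ is trivial on both $X_2$ and $X/X_2$. If $a=b$, take $X_2=0$. If $c\ge3$, take $X_2$ inside the kernels of all three $\xi_i$. In the remaining case $\dim X=3$ and $a-b=1$, and we use Lemma \ref{trans}(4).

Let $W_2$ be a lift of $X_2$, and suppose that $1+\varphi\in Q(W_2)\cap H$. Then $W'\varphi\le W'\cap W_2$, so $1+\varphi$ is trivial on $X_2$ and on $X/X_2$, and hence on $X$. Therefore $W'\varphi\le W\cap W_2=0$. Since $V=W'+W_2$, we get $\varphi=0$. Thus $Q(W_2)\cap S=1$.

The group $\SL(V)$ is transitive on ordered pairs of $a$-spaces with zero intersection. So there is $g\in\SL(V)$ with $Wg=W_1$ and $W_2g=W$, and this $g$ is as required.

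\smallskip
\textbf{Step 3.} \emph{Put $\beta=\alpha^g$. Then $\alpha,\beta,\beta^{u_1},\beta^{u_2},\beta^{u_3}$ is a base.}

Let $h$ fix these five points. If $S=S^+$, put $R=Q$. Otherwise let $R\ge Q$ be the group of linear maps that are trivial on $W$, $W'/W$ and $V/W'$. In this second case $a=b$, so $W_1$ and $W'g$ are complements to $W'$ and $W$, and only the identity of $R$ stabilises them both. In either case $S$ normalises $R$, and $R$ acts regularly on $\beta^R$. By \eqref{basic}, $h$ centralises $u_1,u_2,u_3$.

Suppose that $h$ is a duality. Then $Q^h=Q(W')$, so $\varphi_1$ vanishes on $W'$. By \eqref{coef}, $\xi_1$ vanishes on $X$, so $X=0$. Now $V=W\oplus W_1$ with $a\ge2$, and $h$ fixes both $W$ and $W_1$. It therefore acts on $Q\cong M_a(\Fq)$ by $M\mapsto A_1(M^\sigma)^\top A_2$, for some $A_1,A_2\in\GL_a(q)$ and $\sigma\in\Aut(\Fq)$. This map fixes the matrices $M_1,M_2,M_3$ of $\varphi_1,\varphi_2,\varphi_3$. As $M_1$ is the identity matrix, the map is a ring anti-automorphism. But $M_2M_3=0\ne M_3M_2$, a contradiction.

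So we may regard $h$ as an element of $\Gamma$ that stabilises $W$ and $W_1$ and commutes with each $\varphi_i$. It stabilises $W_1\varphi_3=\langle e_1\rangle$, and after multiplying by a scalar we have $e_1h=e_1$. Using $\varphi_1$ and $\varphi_2$ alternately, we see that $h$ fixes $f_1,e_2,f_2,\dots,e_a,f_a$. It also fixes $f_1\varphi_3=\theta e_1$. So $h$ is linear, and it is trivial on $W\oplus W_1$.

Now $vh\varphi_i=v\varphi_ih=v\varphi_i$ for all $v\in V$. By \eqref{coef}, $h$ fixes each $\eta_i$, and hence each $\xi_i$. So $h$ is trivial on $X$. Since $W'+W_1=V$, it is trivial on $V/W$. Thus $h\in Q\cap S^g=1$.

\smallskip
\textbf{Step 4.} \emph{There are at least five regular orbits.}

The map $\alpha^t\mapsto Wt$, for $t\in T$, is well defined and $T$-equivariant. We have $W\cap W_1=0$, whereas $f_a\in W_1\cap W_1u_2$. So no element of $T$ maps the pair $(\alpha,\beta)$ to $(\beta,\beta^{u_2})$. Since $\Alt(5)$ is $2$-transitive, Lemma \ref{alt} gives $\Reg_S(G,5)\ge5$.
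\end{proof}

In the remaining case $W$ has almost half the dimension of $V$, and five of its images are enough.

\begin{Prop}\label{half}
Theorem \ref{thB} holds if $a>b$ and $1\le c\le\min\{2,a\}$.
\end{Prop}

\begin{proof}
Here $S\le\PGaL(V)$. Take a basis $e_1,\dots,e_{a+c},f_1,\dots,f_a$ of $V$, and let $E=\langle e_1,\dots,e_{a+c}\rangle$. Define five $a$-spaces, where $j$ runs from $1$ to $a$:
\begin{gather*}
W_1=\langle e_{j+1}\rangle_j,\qquad
W_2=\Bigl\{\sum_k\lambda_ke_k\in E\ \Big|\ \lambda_1=\lambda_c,\ \lambda_{a+c-1}=\theta\lambda_{a+c}\Bigr\},\\
W_3=\langle f_j\rangle_j,\qquad W_4=\langle f_j+e_j\rangle_j,\qquad W_5=\langle f_j+e_{j+c}\rangle_j .
\end{gather*}
We claim that an element $h\in\GaL(V)$ stabilising all five is a scalar. Write $D_j=\langle e_1,\dots,e_j\rangle$ and $U_j=\langle e_j,\dots,e_{a+c}\rangle$.

Since $W_1+W_2=E$, the element $h$ stabilises both summands of $V=E\oplus W_3$. So it commutes with the two maps $W_3\to E$ whose graphs are $W_4$ and $W_5$. It therefore stabilises their images $D_a$ and $U_{c+1}$, and it commutes with the shift $\tau\colon D_a\to E$ given by $e_j\mapsto e_{j+c}$. It also stabilises $D_{a+1}=D_a+W_1$ and $U_2=U_{c+1}+W_1$. As $c\le2$, this accounts for all $D_j$ with $j\ge a$ and all $U_j$ with $j\le c+1$. For $1\le j\le a$,
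\[
D_j=D_{j+c}\,\tau^{-1}\qquad\text{and}\qquad U_{j+c}=(U_j\cap D_a)\tau ,
\]
so by induction $h$ stabilises every $D_j$ and every $U_j$.

Hence $e_jh=\mu_je_j$ for some scalars $\mu_j$, and for $j\le a$ we have $\mu_{j+c}=\mu_j$ and $f_jh=\mu_jf_j$. If $c=2$, then $W_2\cap D_2=\langle e_1+e_2\rangle$, so $\mu_1=\mu_2$. Thus all the $\mu_j$ are equal. Finally, $h$ stabilises
\[
W_2\cap U_{a+c-1}=\langle\theta e_{a+c-1}+e_{a+c}\rangle ,
\]
so $h$ is linear. This proves the claim.

Choose $g_i\in T$ with $Wg_i=W_i$. By the claim, the five points $\alpha^{g_i}$ form a base. We have $W_1+W_2+W_3=V$, whereas $W_1+W_3+W_5=U_2\oplus W_3\ne V$. Since $\Alt(5)$ is $3$-transitive, Lemma \ref{alt} gives $\Reg_S(G,5)\ge5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Suppose that Proposition \ref{generic} does not apply. Then $a>b$ and $c\le2$, and $c\ge1$ by Lemma \ref{flag}(1). If $c>a$, then $(n,a)=(4,1)$, which is excluded. So Proposition \ref{half} applies.
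\end{proof}

Theorem \ref{main} follows from Theorems \ref{thA} and \ref{thB}.

\end{document}
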